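\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\numberwithin{prop}{section}

\newcommand{\CAT}{\ensuremath{\mathrm{CAT}(0)}}
\newcommand{\Is}[1]{\mathrm{Isom}(#1)}
\newcommand{\Sub}[1]{\mathrm{Sub}(#1)}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ad}{Ad}

\title{Local Rigidity Of Non-Uniform Lattices In Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove topological local rigidity for irreducible lattices, uniform or not, in products of compactly generated groups with trivial amenable radical. For products of $\CAT$ spaces we show that small deformations are conjugations and, in the totally disconnected case, that local isometries of the thick part extend across the cusps. We also show that every closed subgroup Chabauty close to such a lattice is a lattice of almost the same covolume.
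\end{abstract}

\maketitle

\section{Introduction}

Local rigidity in semisimple Lie groups was established in two stages. The uniform case was completed by Weil \cite{We60,We62}. Non-uniform lattices required different tools, namely the description of cusps by Garland and Raghunathan in rank one \cite{GR} and the superrigidity theorem of Margulis in higher rank \cite{Mar}.

Gelander and Levit \cite{GL} carried out the first stage for locally compact groups and for isometry groups of $\CAT$ spaces. They point out that the lack of the second stage restricts their finiteness theorem. This paper carries out the second stage for lattices in \emph{products}.

\subsection*{Overview}

A \emph{deformation} of a lattice $\Gamma$ in a locally compact group $G$ is a homomorphism $\Gamma\to G$. Deformations are given the topology of pointwise convergence. We call $\Gamma$ \emph{topologically locally rigid} if all deformations near the inclusion are isomorphisms onto lattices, and \emph{locally rigid} if they are all conjugations by elements of $G$.

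\begin{definition}
A subgroup of $G_1\times G_2$ has \textbf{cocompact projections} if the closure of its image in $G_i$ is cocompact for $i=1,2$.
\end{definition}

Every uniform lattice has cocompact projections. So does every lattice which is irreducible, in the sense that both projections are dense. Non-uniform examples include Hilbert modular groups, the groups $\mathrm{PSL}_n(\mathbb Z[1/p])$ and $\mathrm{PSL}_n(\mathbb F_q[t,t^{-1}])$, and Kac--Moody groups over large finite fields \cite{Re99}.

\subsection*{Topological Local Rigidity}

\begin{theorem}\label{thm:top}
Let $G_1$ and $G_2$ be compactly generated locally compact groups with trivial amenable radical. Then every lattice in $G_1\times G_2$ with cocompact projections is topologically locally rigid.
\end{theorem}

The factors need not be linear, compactly presented or Kazhdan. The lattice is not assumed to be finitely generated or integrable.

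Closeness to the inclusion concerns finitely many elements of $\Gamma$, so it controls only a compact part of $\Gamma\backslash G$. The difficulty is to pass from this part to the cusps, for which no general reduction theory is available. We join two points of the compact part by a path in the direction of $G_2$ and move the path by a random element of $G_1$. With high probability its first step can then be discarded. A random conjugation rarely conceals an error, and so the deformation can be controlled by induction on the length of the path.

\subsection*{Local Rigidity}

\begin{theorem}\label{thm:cat}
Let $X_1$ and $X_2$ be proper geodesically complete $\CAT$ spaces with cocompact isometry groups and no Euclidean factors. Let $\Gamma$ be a lattice in $G=\Is{X_1}\times\Is{X_2}$ acting cocompactly on each $X_i$. Assume that no finite index subgroup of $\Gamma$ has discrete image in the isometry group of a hyperbolic plane factor. Then $\Gamma$ is locally rigid.
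\end{theorem}

If $X_2$ is a point, this is the local rigidity theorem of \cite{GL}. The proof given there uses superrigidity, and ours does not.

Special cases of Theorem \ref{thm:cat} can be extracted from known superrigidity theorems. For non-uniform lattices, those of Shalom \cite{Sh}, Monod \cite{Mo} and Gelander--Karlsson--Margulis \cite{GKM} require further hypotheses, including finite generation and square integrability. R\'emy \cite{Re05} verified integrability for Kac--Moody groups. The theorems of Monod--Shalom \cite{MS} and Bader--Furman \cite{BF} need no integrability, but concern negatively curved and algebraic targets respectively.

Our main estimate does not require the deformation to be a homomorphism. It therefore gives an extension theorem with no equivariance assumption.

\begin{theorem}\label{thm:ext}
In the situation of Theorem \ref{thm:cat}, assume that $G$ is totally disconnected and fix a point $o$ of $X=X_1\times X_2$. For every $R>0$ there is $R'\geq R$ with the following property. If a map $f:\Gamma\cdot B(o,R')\to X$ agrees on each ball $B(\gamma o,R')$ with some element of $G$, then $f$ agrees on all of $\Gamma\cdot B(o,R)$ with a single element of $G$.
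\end{theorem}

Note that a monodromy argument is not available here. For instance $\mathrm{PSL}_2(\mathbb F_q[t,t^{-1}])$ is not finitely presented \cite{St}, so its thick parts in a product of two trees are never simply connected.

\subsection*{The Chabauty space and invariant random subgroups}

Let $\Sub G$ be the Chabauty space of closed subgroups of $G$. A lattice $\Gamma$ determines an invariant random subgroup, namely the law of $x^{-1}\Gamma x$ for a random point $\Gamma x$ of $\Gamma\backslash G$.

\begin{theorem}\label{thm:chab}
Let $G_1$ and $G_2$ be compactly generated locally compact groups whose compact normal subgroups are trivial. Then the lattices with cocompact projections form an open subset of $\Sub{G_1\times G_2}$. On this subset the covolume and the associated invariant random subgroup vary continuously.
\end{theorem}

For uniform lattices this is in \cite{GL}. Caprace and Le Boudec \cite{CL} proved that all lattices form an open set in a Kazhdan group with discrete amenable radical. In Theorem \ref{thm:chab} the product structure replaces property (T).

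\begin{cor}\label{cor:fp}
Let $\Gamma$ be a finitely presented lattice as in Theorem \ref{thm:top}. Then every closed subgroup sufficiently Chabauty close to $\Gamma$ is a lattice isomorphic to $\Gamma$. In the situation of Theorem \ref{thm:cat} it is a conjugate of $\Gamma$.
\end{cor}

\subsection*{What remains open}

The assumption on the projections cannot simply be dropped. Cusped hyperbolic $3$-manifold groups are not topologically locally rigid in $\mathrm{PSL}_2(\mathbb C)$. Non-uniform tree lattices are limits of subgroups of infinite covolume.

Our results fall short of a complete theory of non-uniform lattices. We do not decide whether a finitely generated non-uniform lattice acting on an irreducible singular $\CAT$ space is always locally rigid. Nor do we know whether the assumption on the amenable radical is needed in Theorem \ref{thm:top}.

\setcounter{tocdepth}{1}
\tableofcontents

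\section{Preliminaries}

Throughout $G=G_1\times G_2$, the projections are denoted by $p_i$, and each factor is regarded as a subgroup of $G$. We write $r_0$ for the inclusion of $\Gamma$ and $\vol$ for a Haar measure on $G$.

The groups in our theorems are unimodular as soon as $G$ contains a lattice. They are second countable by the Kakutani--Kodaira theorem \cite[\S2.B]{CH}. We therefore assume that all locally compact ambient groups are compactly generated, unimodular and second countable. The Chabauty space and the space of deformations are then metrizable, and we argue with sequences. Compact generating sets are taken to be symmetric and to contain $e$.

Recall that $\Gamma_k\to\Gamma$ in $\Sub G$ means two things. Each element of $\Gamma$ is a limit of elements of $\Gamma_k$, and each compact set disjoint from $\Gamma$ is eventually disjoint from $\Gamma_k$.

\subsection{Structure theory}

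We use the following three results.

\begin{prop}[{\cite[Proposition 2.3]{CL}}]\label{prop:normal}
A compact subgroup of a locally compact group whose normalizer is cocompact is contained in a compact normal subgroup.
\end{prop}

\begin{definition}
A group is \textbf{basic} if it is either a connected non-compact simple Lie group with trivial center, or a totally disconnected group with trivial amenable radical.
\end{definition}

\begin{theorem}[{\cite[Theorem 3.3.3]{BM}}]\label{thm:BM}
A locally compact group with trivial amenable radical has an open normal subgroup of finite index which is a direct product of finitely many basic groups.
\end{theorem}

An isometric action is \emph{smooth} if the pointwise stabilizer of every ball is open.

\begin{theorem}[Caprace--Monod]\label{thm:CM}
Let $X$ be a proper geodesically complete $\CAT$ space with no Euclidean factor, such that $\Is X$ is cocompact and unimodular. Then $\Is X$ has trivial amenable radical. Moreover $X=M\times Z$ and $\Is X=\Is M\times\Is Z$, where $M$ is a symmetric space of non-compact type and $\Is Z$ is totally disconnected and acts smoothly on $Z$. Either factor may be a point.
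\end{theorem}

Indeed, unimodularity excludes a fixed point at infinity by \cite[Theorem M]{CM13}. The remaining assertions are then given by Theorems 1.1, 1.6 and 6.1 of \cite{CM09}.

\subsection{Stability of coverings}

If a compact set is covered by finitely many translates $g_jO$ of an open set, then it is still covered after the $g_j$ are slightly moved. We will use this repeatedly. The following consequence is adapted from \cite{GL}.

\begin{lemma}\label{lem:stable}
Let $\Gamma\le G$ have cocompact projections. There are a finite set $F\subset\Gamma$ and relatively compact open sets $O_i\subset G_i$ such that $p_i(\Delta)O_i=G_i$ for $i=1,2$, whenever the subgroup $\Delta\le G$ contains an element sufficiently close to each element of $F$.
\end{lemma}

\begin{proof}
Choose $O_i$ with $p_i(\Gamma)O_i=G_i$, and a compact generating set $\Sigma_i$ of $G_i$. There is a finite $F\subset\Gamma$ with $\overline{O_i}\Sigma_i\subset p_i(F)O_i$ for both $i$. These inclusions survive a small movement of $F$. Hence the non-empty set $p_i(\Delta)O_i$ is invariant under right multiplication by $\Sigma_i$.
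\end{proof}

\section{Recurrence along one factor}

Recurrence of random walks on homogeneous spaces of Lie groups was established by Eskin and Margulis \cite{EM}. In a product, a weak form of recurrence holds for soft reasons: averaging over $G_1$ regularizes a function in the direction of $G_1$ and commutes with $G_2$. A related use of the two factors appears in \cite{Sh,BGL}.

A probability measure on a group is \emph{admissible} if it is symmetric and has a continuous compactly supported density which is positive on a generating set containing $e$. Its $n$-th convolution power is denoted by $\mu^n$.

\begin{definition}\label{def:rec}
A countable subgroup $\Delta$ of $A=A_1\times A_2$ is \textbf{recurrent} if for every admissible measure $\mu$ on $A_1$ and every $\eta>0$ there is a compact set $K\subset A$ with the following property. For every compact $L\subset A$ and all sufficiently large $n$,
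\[
\mu^n\{g\in A_1 : xg\in\Delta K\}\geq 1-\eta\qquad\text{for all }x\in\Delta L .
\]
\end{definition}

It is essential that $K$ does not depend on $L$. Clearly $K$ may be enlarged. A subgroup with cocompact closure is recurrent, since then $\Delta K=A$ for some compact $K$.

\begin{prop}\label{prop:rec}
A lattice $\Gamma\le G_1\times G_2$ with cocompact projections is recurrent.
\end{prop}

\begin{proof}
Equip $Y=\Gamma\backslash G$ with its invariant probability measure and put
\[
Pf(y)=\int_{G_1}f(yg)\,d\mu(g).
\]
This is a self-adjoint contraction of $L^2(Y)$. If $Pf=\pm f$, strict convexity shows that every element of $\supp\mu$ takes $f$ to $Pf$. As $\supp\mu$ contains $e$ and generates $G_1$, the function $f$ is $G_1$-invariant. By the spectral theorem $P^n$ converges strongly to the projection $f\mapsto f^*$ onto the $G_1$-invariant functions.

Let $f:Y\to[0,1]$ be continuous with compact support. For $u=(u_1,u_2)\in G$ and $n\ge1$ we have
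\[
|P^nf(yu)-P^nf(y)|\le\|u_1\mu-\mu\|_1+\sup_{z\in Y}|f(zu_2)-f(z)| .
\]
So the functions $P^nf$ are equicontinuous. The measure on $Y$ has full support. Therefore, by the Arzel\`a--Ascoli theorem, $f^*$ is continuous and $P^nf\to f^*$ uniformly on compact sets.

Choose a compact $Q\subset G_2$ with $p_2(\Gamma)Q=G_2$ and put $O=Q^{-1}Q$. Then $y(G_1\times O)=Y$ for \emph{every} $y\in Y$. Take continuous compactly supported $f_0,f:Y\to[0,1]$ such that $\int f_0\geq1-\eta/2$ and $f=1$ on $(\supp f_0)O$. Thus $f(y)\geq f_0(yu_2)$ for all $u_2\in O$. Since $P$ commutes with $G_2$ and $f_0^*$ is $G_1$-invariant, we get $f^*(y)\geq f_0^*(yu)$ for all $u\in G_1\times O$. Hence
\[
f^*(y)\geq\sup f_0^*\geq\int f_0\geq1-\eta/2\qquad\text{for every }y\in Y.
\]
Any compact set $K\subset G$ whose image in $Y$ contains $\supp f$ is as required.
\end{proof}

\section{The Chabauty space}

A single instance of recurrence involves finitely many elements of $\Gamma$, so it passes to nearby subgroups. We show that it already forces finite covolume. The count is a form of the mass transport principle \cite{BLPS}.

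\begin{proof}[Proof of Theorem \ref{thm:chab}]
Let $\Gamma$ be a lattice with cocompact projections and let $\Gamma_k\to\Gamma$ in $\Sub G$. All assertions below concern large $k$. Take $F$ and $O_i$ from Lemma \ref{lem:stable}, and choose finite sets $F_k\subset\Gamma_k$ converging to $F$. Then $p_i(\langle F_k\rangle)O_i=G_i$. In particular $\Gamma_k$ has cocompact projections.

\subsubsection*{Discreteness}
This step follows \cite{GL}. Let $V$ be a compact symmetric identity neighborhood with $V\cap\Gamma=\{e\}$. The sets $N_k=\Gamma_k\cap V$ eventually lie in any given identity neighborhood. Hence $N_k^2\subset V$ and $\gamma N_k\gamma^{-1}\subset V$ for $\gamma\in F_k^{\pm1}$. So $N_k$ is a compact subgroup normalized by $F_k$. Its projections have cocompact normalizers and are trivial by Proposition \ref{prop:normal}. Thus
\begin{equation}\label{eq:disc}
\Gamma_k\cap V=\{e\}.
\end{equation}

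\subsubsection*{Finite covolume}
Fix $0<\eta<1/4$, an admissible measure $\mu$ on $G_1$ and a compact generating set $\Sigma$ of $G_2$. Let $K_0$ be the compact set provided by Proposition \ref{prop:rec}. Choose a relatively compact open set $K$ containing $K_0$ and $O_1\times\{e\}$. Fix $n$ as in Definition \ref{def:rec} for $L=\overline K\Sigma$.

Only finitely many translates $\gamma K_0$ with $\gamma\in\Gamma$ meet $L\cdot\supp\mu^n$, and each of them is eventually contained in $\Gamma_kK$. Therefore
\begin{equation}\label{eq:near}
\mu^n\{g:xg\in\Gamma_kK\}\geq1-\eta\qquad\text{for all }x\in K\Sigma .
\end{equation}

Let $m$ be the invariant measure on $\Gamma_k\backslash G$ induced by $\vol$. For $t\geq0$ let $Y_t$ be the image of $K\Sigma^t$ in $\Gamma_k\backslash G$. These sets increase and have finite measure. They exhaust the space because $p_1(\Gamma_k)O_1=G_1$. Put $\ell(y)=\min\{t:y\in Y_t\}$.

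If $\ell(y)=t\geq1$, write $y=\Gamma_kxw$ with $x\in K\Sigma$ and $w\in\Sigma^{t-1}$. For $g\in G_1$ we have $yg=\Gamma_kxgw$. So \eqref{eq:near} gives $\ell(yg)<\ell(y)$ with $\mu^n$-probability at least $1-\eta$. If $\ell(y)=0$, then $\ell(yg)=0$ with probability at least $1-\eta$. In both cases $\ell$ increases with probability at most $\eta$.

The involution $(y,g)\mapsto(yg,g^{-1})$ preserves $m\times\mu^n$. It carries
\[
\{(y,g):y\in Y_t,\ \ell(yg)<\ell(y)\}\quad\text{into}\quad\{(y,g):y\in Y_t,\ \ell(yg)>\ell(y)\}.
\]
Hence $(1-\eta)\,m(Y_t\setminus Y_0)\le\eta\, m(Y_t)$. Rearranging and letting $t\to\infty$ gives
\begin{equation}\label{eq:vol}
\covol(\Gamma_k)\le\frac{1-\eta}{1-2\eta}\,m(Y_0)<\infty .
\end{equation}

\subsubsection*{Continuity}
By outer regularity there is an open set $E\subset G$ with $\Gamma E=G$ and $\vol(E)\le\covol(\Gamma)+\eta$. Finitely many $\Gamma$-translates of $E$ cover $\overline K$. So eventually $K\subset\Gamma_kE$ and $m(Y_0)\le\vol(E)$. As $\eta$ is arbitrary, \eqref{eq:vol} gives $\limsup\covol(\Gamma_k)\le\covol(\Gamma)$.

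Conversely, take a compact $C\subset G$ with $CC^{-1}\cap\Gamma=\{e\}$ and $\vol(C)\geq\covol(\Gamma)-\eta$. Convergence and \eqref{eq:disc} give $CC^{-1}\cap\Gamma_k=\{e\}$. Thus $C$ injects into $\Gamma_k\backslash G$, and we conclude that $\covol(\Gamma_k)\to\covol(\Gamma)$.

Finally let $\psi$ be a continuous function on $\Sub G$. Its integral against the invariant random subgroup of $\Gamma_k$ differs from
\[
\frac1{\covol(\Gamma_k)}\int_C\psi(x^{-1}\Gamma_kx)\,d\vol(x)
\]
by at most $\|\psi\|_\infty(1-\vol(C)/\covol(\Gamma_k))$. The same holds for $\Gamma$. The last assertion of the theorem follows by dominated convergence, on letting $k\to\infty$ and then $\eta\to0$.
\end{proof}

We will need the following consequence in order to pass to subgroups of finite index.

\begin{lemma}\label{lem:fg}
A lattice as in Theorem \ref{thm:chab} is finitely generated.
\end{lemma}

\begin{proof}
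Write $\Gamma$ as an increasing union of finitely generated subgroups $\Gamma_k$. Then $\Gamma_k\to\Gamma$, so $[\Gamma:\Gamma_k]=\covol(\Gamma_k)/\covol(\Gamma)$ tends to $1$.
\end{proof}

\section{Random conjugation in basic groups}

We show that an element of a basic group must be small if most of its conjugates are small. The threshold $\eta$ below does not depend on $n$. This will allow us to choose $n$ after the compact set of Definition \ref{def:rec}.

\begin{prop}\label{prop:exp}
Let $H$ be a basic group and $V\subset H$ an identity neighborhood. There are a continuous left invariant pseudo-metric $\rho$ on $H$, an admissible measure $\mu$ and numbers $\varepsilon,\eta>0$ such that $\{h:\rho(e,h)\le\varepsilon\}\subset V$ and the following holds. For all sufficiently large $n$ and all $a,b\in H$,
\[
\mu^n\{g:\rho(ag,bg)\le2\varepsilon\}>1-\eta\quad\Longrightarrow\quad\rho(a,b)\le\varepsilon .
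\]
\end{prop}

In both cases of the proof we put $h=a^{-1}b$, so that $\rho(ag,bg)=\rho(e,g^{-1}hg)$.

\subsection{Totally disconnected groups}

Let $U\subset V$ be a compact open subgroup. Put $\rho(a,b)=0$ if $aU=bU$ and $\rho(a,b)=1$ otherwise, and let $\varepsilon=1/3$. Let $\mu$ be the normalized Haar measure on a $U$-bi-invariant compact generating set. It defines an irreducible $H$-invariant Markov chain $(x_n)$ on $H/U$, which stays in place with probability $\mu(U)>0$ at each step. Starting the chain at $x_0=U$, put
\[
q_n(h)=\mathbb P(hx_n\neq x_n).
\]
It suffices to find $\eta>0$ with $q_n(h)\geq\eta$ for all $n\geq0$ and $h\notin U$.

We first do so locally. Fix $h_0\notin U$. The amenable radical is the kernel of the action on the universal minimal strongly proximal compact $H$-space $\Omega$ \cite[Proposition 7]{Fu}. So $h_0\omega\neq\omega$ for some $\omega\in\Omega$. Let $\nu$ be a $\mu$-stationary probability measure on $\Omega$. It is $U$-invariant, so $x\nu$ is defined for $x\in H/U$. By minimality and strong proximality these measures accumulate at the Dirac mass at $\omega$.

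Hence there are $x\in H/U$, a continuous function $\psi:\Omega\to[0,1]$ and $c>0$ such that
\[
\Bigl|\int\psi\,d(hx\nu)-\int\psi\,d(x\nu)\Bigr|>c
\]
for $h=h_0$. The same then holds for all $h$ in a neighborhood $W$ of $h_0$, which we take disjoint from $U$. By stationarity $x\nu$ is the average of $x_j\nu$ for the chain started at $x$. It follows that
\[
\mathbb P(hx_j\neq x_j\mid x_0=x)\geq c\qquad\text{for all }j\geq0,\ h\in W.
\]
The chain started at $U$ is at $x$ at some time $j_0$ with probability $c'>0$. Thus for $h\in W$ we have $q_n(h)\geq cc'$ if $n\geq j_0$, and $q_n(h)\geq\mu(U)^{j_0}$ if $n<j_0$.

Let $C$ be the set of elements outside $U$ which fix a coset reachable from $U$ in one step. It is compact, since there are finitely many such cosets. So there is $0<\eta<1$ with $q_n(h)\geq\eta$ for all $n\ge 0$ and $h\in C$.

Now let $h\notin U$ be arbitrary. Let $\tau$ be the first time at which the chain is at a coset moved by $h$ from which a fixed coset of $h$ can be reached in one step. If $\tau>n$ then $hx_n\neq x_n$. If $\tau=j\le n$ and $x_j=gU$, then $g^{-1}hg\in C$. In that case the conditional probability that $hx_n\neq x_n$ equals $q_{n-j}(g^{-1}hg)\geq\eta$. Therefore $q_n(h)\geq\eta$. \qed

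\subsection{Simple Lie groups}

Let $\rho$ be a left invariant Riemannian distance. Fix an Iwasawa decomposition $H=\mathsf N^-\mathsf A\mathsf K$, where $\mathsf N^-$ corresponds to the negative roots, and let $\mathsf A^+$ be the closed positive chamber. Let $\mu$ be admissible and $\mathsf K$-bi-invariant, and put $\eta=1/2$.

The group $H$ acts on $\mathrm{End}_{\mathbb R}(\mathfrak h)$ by conjugation. Write this module as $E_0\oplus E$, where $E_0$ consists of the invariant vectors and $E$ is the sum of the non-trivial irreducible submodules. Fix a $\mathsf K$-invariant norm. Let $v(h)$ be the component of $\Ad h$ in $E$, so that $v(g^{-1}hg)=g^{-1}v(h)$.

We claim that $v(h_j)\to0$ implies $h_j\to e$. By Schur's lemma the non-zero elements of $E_0$ are invertible. Since $\det\Ad h_j=1$, the components of $\Ad h_j$ in $E_0$ are therefore bounded. Any limit point $T$ lies in $E_0\cap\Ad H$. It satisfies $T[\xi,\zeta]=[T\xi,T\zeta]=T^2[\xi,\zeta]$, so $T=1$. This proves the claim.

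The differential of $v$ at $e$ is the injective map $\mathrm{ad}$. Together with the claim, this gives $c\geq1$ such that for all small $\varepsilon>0$,
\begin{equation}\label{eq:compare}
\rho(e,h)\le2\varepsilon\ \Rightarrow\ \|v(h)\|\le c\varepsilon,
\qquad
\|v(h)\|\le\varepsilon/c\ \Rightarrow\ \rho(e,h)\le\varepsilon .
\end{equation}
Fix such an $\varepsilon$ for which the closed $\varepsilon$-ball lies in $V$.

Next we recall a standard expansion estimate; compare \cite{EM}. As $a\to\infty$ in $\mathsf A^+$, the Haar measure of $\{u\in\mathsf K:\|auw\|\le c^2\}$ tends to zero uniformly over unit vectors $w\in E$.

To see this, let $a_j\to\infty$ and $w_j\to w$. After projecting to a suitable summand, we may assume that the module is irreducible and $w\neq0$. Then $\|a_j\|\to\infty$, and along a subsequence $a_j/\|a_j\|$ tends to an operator $T\neq0$. The kernel of $T$ is a sum of weight spaces and is invariant under $\mathsf N^-\mathsf A$. It cannot contain $\mathsf Kw$, for then it would contain $Hw$. So the analytic function $u\mapsto Tuw$ on the connected group $\mathsf K$ is non-zero almost everywhere. Hence $\|a_juw_j\|\to\infty$ for almost every $u$, which proves the estimate.

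The measures $\mu^n$ are symmetric and $\mathsf K$-bi-invariant, and the mass they give to any compact set tends to zero. By the Cartan decomposition, for all large $n$ and all $w\in E$,
\[
\mu^n\{g:\|g^{-1}w\|\geq c^2\|w\|\}\geq1/2 .
\]
Under the hypothesis of the proposition, some $g$ therefore satisfies both $\rho(e,g^{-1}hg)\le2\varepsilon$ and $\|v(g^{-1}hg)\|\geq c^2\|v(h)\|$. Now \eqref{eq:compare} gives $\|v(h)\|\le\varepsilon/c$ and then $\rho(e,h)\le\varepsilon$. \qed

\section{Propagation across the cusps}

\begin{definition}
Let $\iota:\Gamma\to A$ and $p:\Gamma\to H$ be homomorphisms from a countable group to locally compact groups. A sequence of maps $r_k:\Gamma\to H$ is an \textbf{$\iota$-perturbation} of $p$ if for every compact set $Q\subset A$, every identity neighborhood $V\subset H$ and all large $k$,
\[
r_k(\gamma)^{-1}r_k(\gamma\sigma)\in p(\sigma)V\qquad\text{for all }\gamma\in\Gamma,\ \sigma\in\iota^{-1}(Q).
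\]
\end{definition}

If $\iota$ is the inclusion of a lattice then $\iota^{-1}(Q)$ is finite. In that case homomorphisms converging pointwise to $p$ form an $\iota$-perturbation. The next proposition is the main step of the paper. It extends the estimate to all $\sigma$ with bounded first coordinate, however large the second coordinate is.

\begin{prop}\label{prop:main}
Let $\iota=(\iota_1,\iota_2):\Gamma\to A=A_1\times A_2$ have recurrent image. Assume that $A_1=H\times H'$ with $H$ basic, and let $p$ be the $H$-coordinate of $\iota$. Then every $\iota$-perturbation of $p$ is an $\iota_1$-perturbation of $p$.
\end{prop}

\begin{proof}
Let $(r_k)$ be an $\iota$-perturbation. Fix a compact $Q\subset A_1$ and an identity neighborhood $V\subset H$. The $H$-coordinate of $x\in A$ is denoted by $\bar x$.

We make the following choices, in order.
\begin{enumerate}
\item Take $\rho,\mu_H,\varepsilon,\eta$ from Proposition \ref{prop:exp}. Let $\mu$ be the product of $\mu_H$ with an admissible measure on $H'$.
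\item Take $K$ from Definition \ref{def:rec} for $\mu$ and $\eta/3$. Enlarge it to contain $e$ and $Q^{-1}\times\{e\}$.
\item Let $\Sigma$ be a compact generating set of $A_2$. Fix $n$ large enough for Proposition \ref{prop:exp}, and for Definition \ref{def:rec} with $L=K\Sigma$. Put $L'=K\Sigma\cdot\supp\mu^n$.
\end{enumerate}
Write $r=r_k$. For $x\in A$ define a pseudo-metric on $\Gamma$ by
\[
d_x(\gamma,\gamma')=\rho\bigl(r(\gamma)p(\gamma)^{-1}\bar x,\ r(\gamma')p(\gamma')^{-1}\bar x\bigr).
\]
It depends only on $\bar x$. For all large $k$,
\begin{equation}\label{eq:local}
x\in\iota(\gamma)L'\cap\iota(\gamma')L'\quad\Longrightarrow\quad d_x(\gamma,\gamma')\le\varepsilon/2 .
\end{equation}
Indeed, write $\gamma'=\gamma\sigma$ and $x=\iota(\gamma')l$ with $l\in L'$. Then $\iota(\sigma)$ lies in the compact set $L'L'^{-1}$ and
\[
d_x(\gamma,\gamma')=\rho\bigl(\bar l,\ p(\sigma)^{-1}r(\gamma)^{-1}r(\gamma\sigma)\,\bar l\,\bigr),
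\]
which tends to zero uniformly as $k\to\infty$. Fix any $k$ for which \eqref{eq:local} holds.

We claim that for every $w\in A_2$,
\begin{equation}\label{eq:global}
x\in\iota(\gamma)K\ \text{ and }\ xw\in\iota(\gamma')K\quad\Longrightarrow\quad d_x(\gamma,\gamma')\le\varepsilon .
\end{equation}
We argue by induction on the word length of $w$ with respect to $\Sigma$. The case $w=e$ follows from \eqref{eq:local}. Otherwise write $w=sw'$ with $s\in\Sigma$ and $w'$ shorter than $w$.

Both $xs$ and $xw$ lie in $\iota(\Gamma)L$. So for $g$ in a subset of $A_1$ of $\mu^n$-measure at least $1-2\eta/3$, there are $\beta,\beta'\in\Gamma$ with
\[
xsg\in\iota(\beta)K,\qquad xwg\in\iota(\beta')K .
\]
Consider such a $g$. The factors commute, so $xwg=(xsg)w'$, and the points $xg$, $xsg$ and $xwg$ have the same $H$-coordinate. The induction hypothesis gives $d_{xg}(\beta,\beta')\le\varepsilon$. Applying \eqref{eq:local} at $xsg$ and at $xwg$ gives
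\[
d_{xg}(\gamma,\beta)\le\varepsilon/2,\qquad d_{xg}(\beta',\gamma')\le\varepsilon/2 .
\]
Hence $d_{xg}(\gamma,\gamma')\le2\varepsilon$ with probability greater than $1-\eta$. The law of $\bar g$ is $\mu_H^n$, so Proposition \ref{prop:exp} gives $d_x(\gamma,\gamma')\le\varepsilon$. This proves \eqref{eq:global}.

Now let $\gamma,\sigma\in\Gamma$ with $\iota_1(\sigma)\in Q$. Apply \eqref{eq:global} to $x=\iota(\gamma)$, $w=\iota_2(\sigma)$ and $\gamma'=\gamma\sigma$. We obtain $\rho(r(\gamma),r(\gamma\sigma)p(\sigma)^{-1})\le\varepsilon$, and therefore
\[
r(\gamma)^{-1}r(\gamma\sigma)\in Vp(\sigma).
\]
Here $p(\sigma)$ ranges over a fixed compact set and $V$ is arbitrary. So $(r_k)$ is an $\iota_1$-perturbation.
\end{proof}

\begin{cor}\label{cor:factor}
Assume that each $G_i$ is a finite product of basic groups, and let $\Gamma\le G$ be a lattice with cocompact projections. Let $p:\Gamma\to H$ be the projection to one of the basic factors. Then every $r_0$-perturbation of $p$ is a $p$-perturbation of $p$.
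\end{cor}

\begin{proof}
By symmetry we may assume that $G_1=H\times H'$. Propositions \ref{prop:rec} and \ref{prop:main} show that the sequence is a $p_1$-perturbation. The subgroup $p_1(\Gamma)$ of $H\times H'$ has cocompact closure and is therefore recurrent. Apply Proposition \ref{prop:main} again, with $\iota=p_1$, $A_1=H$ and $A_2=H'$.
\end{proof}

\section{Topological local rigidity}

\subsection{Perturbations in a single factor}

In one factor the action is cocompact, and local pieces can be glued as in \cite{We60,GL}.

\begin{lemma}\label{lem:glue}
Let $Z$ be a proper $\CAT$ space, or the vertex set of a connected locally finite vertex-transitive graph. Let $H\le\Is Z$ be a closed subgroup acting smoothly, and let $p:\Gamma\to H$ define a cocompact action. Let $(r_k)$ be a $p$-perturbation of $p$ and $B\subset Z$ a closed ball. Then for large $k$ there is $f_k\in\Is Z$ with
\[
f_k(p(\gamma)z)=r_k(\gamma)z\qquad\text{for all }\gamma\in\Gamma,\ z\in B.
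\]
If $r_k$ is a homomorphism, we may moreover arrange that $r_k(\gamma)=f_kp(\gamma)f_k^{-1}$ for all $\gamma$.
\end{lemma}

\begin{proof}
Enlarge $B$ so that every closed unit ball lies in some $p(\gamma)B$. The set $Q=\{h\in H:hB\cap B\neq\emptyset\}$ is compact and the pointwise stabilizer $V$ of $B$ is open. Take $k$ large for $Q$ and $V$. If $p(\gamma)z=p(\gamma\sigma)z'$ with $z,z'\in B$, then $p(\sigma)\in Q$ and
\[
r_k(\gamma\sigma)z'=r_k(\gamma)p(\sigma)z'=r_k(\gamma)z .
\]
So the formula in the statement defines a map $f_k:Z\to Z$. It agrees with an element of $H$ on every closed unit ball. If $r_k$ is a homomorphism, then $f_k$ intertwines $p$ and $r_k$.

It remains to see that $f_k$ is an isometry. Its image contains the unit ball about each of its points, so it is onto. In the $\CAT$ case it takes geodesics to local geodesics, and these are geodesics. In the graph case it maps $B(z,j)$ onto $B(f_k(z),j)$ for every $j$. These finite sets have the same cardinality, so $f_k$ is injective and is an automorphism.
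\end{proof}

\begin{prop}\label{prop:one}
In the situation of Corollary \ref{cor:factor}, let $r_k:\Gamma\to H$ be homomorphisms converging pointwise to $p$, and put $\Lambda=\overline{p(\Gamma)}$. Then for large $k$ we have $r_k=\varphi_k\circ p$, where $\varphi_k$ is a topological isomorphism of $\Lambda$ onto a closed cocompact subgroup of $H$.

If $H$ is a simple Lie group then $\varphi_k$ is a conjugation, unless $H=\mathrm{PSL}_2(\mathbb R)$ and $\Lambda$ is discrete.
\end{prop}

\begin{proof}
By Corollary \ref{cor:factor} the sequence is a $p$-perturbation.

Assume that $H$ is totally disconnected. It acts vertex-transitively, with compact open stabilizers, on a connected locally finite graph $Z$ \cite[\S2.E]{CH}. The kernel is compact and normal, hence trivial, so $H$ is a closed subgroup of $\Is Z$. By Lemma \ref{lem:glue} we may take $\varphi_k$ to be conjugation by $f_k$. Its image is closed and has finitely many orbits on $Z$, so it is cocompact in $H$.

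Assume now that $H$ is a simple Lie group. Fix a compact identity neighborhood $V$ containing no non-trivial subgroup. The subgroup $\Lambda$ is cocompact and has finite covolume. By the Borel density theorem \cite[Chapter V]{Rag} its Lie algebra is an ideal. So $\Lambda$ is either a uniform lattice or all of $H$.

In the first case $r_k(\ker p)\subset V$ for large $k$. Hence $r_k$ factors through a homomorphism $\varphi_k:\Lambda\to H$, and $\varphi_k$ converges to the inclusion. By Weil's theorems $\varphi_k$ is eventually an isomorphism onto a uniform lattice \cite{We60}, and is a conjugation if $H\neq\mathrm{PSL}_2(\mathbb R)$ \cite{We62}.

In the second case let $\Delta_k$ be the closure of $\{(p(\gamma),r_k(\gamma)):\gamma\in\Gamma\}$ in $H\times H$. Let $O\subset H$ be a relatively compact open identity neighborhood. For large $k$, every $(a,b)\in\Delta_k$ with $a\in O$ satisfies $b\in aV$. So the first projection is injective on $\Delta_k$. Its image contains $O$, by the density of $p(\Gamma)$ and the compactness of $V$, and is therefore all of $H$. Thus $\Delta_k$ is the graph of a homomorphism $\varphi_k:H\to H$, which is continuous by the open mapping theorem. The perturbation property shows that $\varphi_k\to\mathrm{id}$ uniformly on compact sets. As $H$ is simple, $\varphi_k$ is eventually an automorphism. It is eventually inner because the inner automorphisms are open in $\mathrm{Aut}(H)$.
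\end{proof}

\subsection{Proof of Theorem \ref{thm:top}}

Let $r_k:\Gamma\to G$ be homomorphisms converging to $r_0$. Let $G_i^*\le G_i$ be given by Theorem \ref{thm:BM}, and put $G^*=G_1^*\times G_2^*$ and $\Gamma^*=\Gamma\cap G^*$. Then $\Gamma^*$ is a lattice in $G^*$ with cocompact projections. It is finitely generated by Lemma \ref{lem:fg}, so $r_k(\Gamma^*)\subset G^*$ for large $k$.

Let $\Lambda$ be the product of the closures of the projections of $\Gamma^*$ to the basic factors. Apply Proposition \ref{prop:one} to each factor. For large $k$, the restriction of $r_k$ to $\Gamma^*$ extends to a topological isomorphism $\varphi_k$ of $\Lambda$ onto a closed cocompact subgroup of $G^*$.

Now $\Gamma^*$ is a lattice in $\Lambda$ \cite[Lemma 1.6]{Rag}. So $\varphi_k(\Lambda)$ is unimodular and contains $r_k(\Gamma^*)$ as a lattice. A cocompact unimodular subgroup of a unimodular group has finite covolume. Hence $r_k(\Gamma^*)$ is a lattice in $G$, and so is its finite extension $r_k(\Gamma)$.

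Finally $\ker r_k$ meets $\Gamma^*$ trivially, so it is a finite normal subgroup of $\Gamma$. Its projections to $G_1$ and $G_2$ are trivial by Proposition \ref{prop:normal}. Thus $r_k$ is injective. \qed

\section{Local rigidity of $\CAT$ lattices}

\begin{proof}[Proof of Theorem \ref{thm:cat}]
Write $X_i=M_i\times Z_i$ as in Theorem \ref{thm:CM}. The group $G_i^*=\Is{M_i}^\circ\times\Is{Z_i}$ is a product of basic groups, and is open, normal and of finite index in $\Is{X_i}$. Let $r_k\to r_0$ and define $G^*$ and $\Gamma^*$ as before. Again $r_k(\Gamma^*)\subset G^*$ for large $k$.

In each simple Lie factor, $r_k|_{\Gamma^*}$ is eventually a conjugation by Proposition \ref{prop:one}. The exceptional case there is excluded by hypothesis. The same holds in $\Is{Z_i}$, by Corollary \ref{cor:factor} and Lemma \ref{lem:glue} applied to $Z_i$. So there is $g\in G$, depending on $k$, with $r_k(\sigma)=g\sigma g^{-1}$ for all $\sigma\in\Gamma^*$.

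For $\gamma\in\Gamma$, the element $\gamma^{-1}g^{-1}r_k(\gamma)g$ centralizes the normal subgroup $\Gamma^*$. Its component in $\Is{X_i}$ commutes with a cocompact group, so its displacement function is bounded. This function is convex, hence constant by geodesic completeness. A non-trivial isometry of constant displacement would give a Euclidean factor \cite[II.6.15]{BH}. Therefore $r_k(\gamma)=g\gamma g^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
Suppose that the statement fails for some $R$, and let $f_k$ be a counterexample with $R'=k$. For each $\gamma$ choose $g_{k,\gamma}\in G$ agreeing with $f_k$ on $B(\gamma o,k)$, and put $r_k(\gamma)=g_{k,\gamma}\gamma$. For all $\gamma$ and $\sigma$, the isometry $r_k(\gamma)^{-1}r_k(\gamma\sigma)$ agrees with $\sigma$ on $B(o,k)\cap\sigma^{-1}B(o,k)$. So $(p_i\circ r_k)$ is an $r_0$-perturbation of $p_i$.

By Theorem \ref{thm:CM} each $\Is{X_i}$ is basic and acts smoothly. Apply Corollary \ref{cor:factor}, and then Lemma \ref{lem:glue} to the ball of radius $R$ about the image of $o$ in $X_i$. For large $k$ we obtain $g\in G$ with
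\[
g\gamma z=r_k(\gamma)z=f_k(\gamma z)\qquad\text{for all }\gamma\in\Gamma,\ z\in B(o,R).
\]
This contradicts the choice of $f_k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fp}]
Let $\Gamma_k\to\Gamma$ in $\Sub G$. Approximate the generators of a finite presentation of $\Gamma$ by elements of $\Gamma_k$. By \eqref{eq:disc} these elements eventually satisfy the relations. They define homomorphisms $r_k:\Gamma\to\Gamma_k$ converging to $r_0$.

The subgroups $r_k(\Gamma)\le\Gamma_k$ also converge to $\Gamma$. By Theorem \ref{thm:chab} the covolumes of both sequences tend to $\covol(\Gamma)$. Hence $r_k(\Gamma)=\Gamma_k$ for large $k$, and Theorems \ref{thm:top} and \ref{thm:cat} complete the proof.
\end{proof}

\end{document}
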